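\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Discrete Representations of the Modular Group, Their Shears, and Their Shearing Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\U{\mathcal{U}}
\def\DFR{\mathcal{DFR}}
\def\diag{{\rm diag}}
\def\tr{{\rm tr}}

\begin{document}
\maketitle

\begin{abstract}
We classify the discrete faithful actions of the modular group on $X=SL_3(\R)/SO(3)$ in which the order $2$ generator has a single fixed point. One trace decides the matter, and there are exactly two components. We extend Schwartz's description by sheared patterns of geodesics from the Barbot component to both components, and then to patterns with no symmetry. We show that his shearing dynamics always has infinite order and has a horseshoe for large shears. We also determine all Anosov representations of the modular group into $SL_3(\R)$.
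\end{abstract}

\section{Introduction}

Write $X$ for the symmetric space $SL_3(\R)/SO(3)$, and $G=\Z/2*\Z/3$ for the modular group, with generators $\sigma_2$ and $\sigma_3$. An involution of $X$ with exactly one fixed point is an {\it elliptic polarity\/}. Let $\mathcal R$ be the space of conjugacy classes of representations $G\to{\rm Isom}(X)$ which take $\sigma_2$ to an elliptic polarity and $\sigma_3$ to an element of order $3$. The discrete and faithful ones form a subset $\DFR$.

The {\it Pappus representations\/} of Schwartz [{\bf S0}] form a surface in $\DFR$. Barbot, Lee and Val\'erio [{\bf BLV}] deformed them into Anosov representations. In [{\bf S2}], Schwartz used computer algebra to complete their analysis. He showed that the component $\mathcal B$ of $\DFR$ containing the Pappus surface, the {\it Barbot component\/}, is a half-space with Anosov interior.

Each Pappus group preserves a {\it Farey pattern\/} of geodesics in $X$ [{\bf S1}]. These geodesics are grouped into ideal triangles, and the three flats containing the sides of a triangle form a {\it prism\/}. The main result of [{\bf S3}] is that each group in the interior of $\mathcal B$ preserves two embedded patterns, each obtained from a Farey pattern by sliding all adjacent triangles the same distance along their common side. This operation is a {\it shear\/} and the distance is its {\it strength\/}. These papers concern one component of $\DFR$, though [{\bf S3}] suggests that other prisms should go with the Goldman--Hitchin component.

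Our first result determines all of $\DFR$. For $\rho\in\mathcal R$ put
$$g=\rho(\sigma_2\sigma_3),\qquad T(\rho)=\tr(g^2).$$

\begin{theorem}\label{class}
A representation $\rho\in\mathcal R$ is discrete and faithful if and only if $T(\rho)\le-1$ or $T(\rho)\ge3$. It is Anosov if and only if $T(\rho)<-1$ or $T(\rho)>3$. The space $\DFR$ has exactly two components,
$${\mathcal B}=\{T\le-1\},\qquad {\mathcal H}=\{T\ge3\},$$
and each is homeomorphic to $\R^2\times[0,\infty)$.
\end{theorem}

The component $\mathcal H$ is the Goldman--Hitchin component. We call the representations with $T=-1$ or $T=3$ {\it cusped\/}. Those with $T=-1$ are the Pappus representations. All cusped representations preserve Farey patterns, and the main theorems of [{\bf S3}] extend to the whole space.

\begin{theorem}\label{shear}
Each component of $\DFR$ has two foliations by proper rays which start at cusped representations. The rays are parametrized by a number $d\ge0$ which has the same value, at each $\rho$, in the two foliations. The group $\rho(G)$ preserves two patterns of geodesics, the strength-$d$ shears of the Farey patterns at the ends of its two rays. In each pattern the flats containing the geodesics are pairwise disjoint, and $\rho(G)$ has finite index in the isometry group. Generically the index is $1$, the two patterns are not isometric, and neither are the two Farey patterns.
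\end{theorem}

These shears treat all edges alike and all triangles alike. Neither restriction is needed. In \S\ref{topology} we parametrize the Pappus representations by points $(c_1,c_2)\in\R^2$. Assign such a point to each triangle of the Farey triangulation, and assign to each edge a vector $(v_1,v_2,v_3)$ with sum $0$. We build a pattern of flats by gluing the corresponding prisms, using the edge vector to translate the flat common to two adjacent prisms. (See \S\ref{build}.) We call the data {\it admissible\/} if at each edge
\begin{equation}\label{adm}
v_1-v_2\ge|c_1-c_1'|,\qquad v_2-v_3\ge|c_2-c_2'|,
\end{equation}
where $(c_1,c_2)$ and $(c_1',c_2')$ belong to the two adjacent triangles. We also call data admissible if all triangles carry the same cusped representation from $\mathcal H$, and $v_1\ge v_2\ge v_3$ at each edge.

\begin{theorem}\label{general}
For all admissible data the following is true.
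\begin{enumerate}
\item The flats of the pattern are pairwise disjoint, and the flags at distinct Farey vertices are transverse.
\item If the data are invariant under a subgroup $\Gamma\subset G$, they define a discrete faithful representation of $\Gamma$ preserving the pattern. When $\Gamma$ has finite index, this representation is Anosov if and only if it takes all parabolic elements of $\Gamma$ to loxodromic isometries.
\item Let $\Gamma$ be torsion free and of finite index in the index $2$ subgroup of $G$. The Anosov representations built from Pappus prisms, together with their conjugates, have nonempty interior in ${\rm Hom}(\Gamma,SL_3(\R))$.
\end{enumerate}
\end{theorem}

In particular, one can shear the edges of any Farey pattern by independent and arbitrarily large amounts, all in one direction, and the pattern stays embedded. This is an analogue of a left earthquake of the hyperbolic plane. The cataclysms of Dreyer [{\bf D}] and Pfeil [{\bf P}] are related deformations, which start at an Anosov representation and are small. On the side of $\mathcal H$, discreteness is an instance of the positivity theory of Fock and Goncharov [{\bf FG}], which goes back to [{\bf G}]. The new part of Theorem \ref{general} is mainly the Pappus side, where the triple invariants are negative.

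Going out $d$ units along one foliation and back along the other gives a self-map $\phi_d$ of the cusped surface. Schwartz [{\bf S3}] calls this the {\it shearing dynamics\/}. He reports tentative experiments in which $\phi_d$ appears to have infinite order, with orbits dense in finite unions of curves. The first observation is always right, and the second is wrong for large $d$.

\begin{theorem}\label{dyn}
On both cusped surfaces, $\phi_d$ has infinite order for every $d>0$. For all sufficiently large $d$, the map $\phi_d$ has a transverse homoclinic point. Hence it has a compact invariant set of positive entropy, and an orbit whose closure is a Cantor set.
\end{theorem}

Finally we ask what survives without the hypothesis on $\rho(\sigma_2)$. Besides elliptic polarities, the involutions of $X$ are those in $SL_3(\R)$ and the {\it hyperbolic polarities\/}, which come from indefinite quadratic forms.

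\begin{theorem}\label{other}
Let $\rho:G\to{\rm Isom}(X)$ be any representation for which $\rho(\sigma_2)$ is not a hyperbolic polarity. Then $\rho$ is Anosov if and only if $\rho(\sigma_2\sigma_3)$ and $\rho(\sigma_2\sigma_3\sigma_2\sigma_3^{-1})$ are loxodromic. For hyperbolic polarities this criterion is false.
\end{theorem}

The closest earlier result is the classification by Lee, Lee and Stecker [{\bf LLS}] of the Anosov representations of compact triangle reflection groups. Their introduction also describes work of Kim and Lee on ideal triangle groups with quasi-unipotent cusps.

We do not classify the Anosov representations with a hyperbolic polarity, or the discrete representations outside $\mathcal R$. We also do not know whether $\phi_d$ has horseshoes for small $d$.

Our proofs use no computer calculation and do not depend on [{\bf BLV}] or [{\bf S2}]. The idea of describing a representation by a prism comes from [{\bf S3}], and the idea of nesting convex sets comes from [{\bf S0}]. The new step is to replace Schwartz's quadrilateral boxes by triangles. A shear does not map a box into itself, but it does map the triangle into itself.

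Here is the plan of the paper.
\begin{itemize}
\item In \S2 and \S3 we fix notation for the Farey triangulation and for $X$.
\item In \S4 we put each representation with $|T-1|\ge2$ in a normal form.
\item In \S5 and \S6 we construct the nested triangles and prove Theorem \ref{general}.
\item In \S7 we deduce Theorems \ref{class} and \ref{shear}.
\item In \S8 we prove Theorem \ref{dyn}, and in \S9 we prove Theorem \ref{other}.
\end{itemize}

\section{The Classic Case}

We identify $G$ with $PSL_2(\Z)$ by $\sigma_2(x)=-1/x$ and $\sigma_3(x)=1/(1-x)$. The elements
$$l=\sigma_3^{-1}\sigma_2,\qquad r=\sigma_3\sigma_2$$
are $x\mapsto x+1$ and $x\mapsto x/(x+1)$. A {\it positive word\/} is a word in $l$ and $r$, possibly empty, without inverses. Each element of $G$ has the form $\sigma_2^iw\sigma_2^j$ with $w$ positive and $i,j\in\{0,1\}$. Each positive rational number is $w(1)$ for some positive $w$.

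The group $G$ acts simply transitively on the oriented edges of the Farey triangulation. We let $\gamma\in G$ name the edge from $\gamma(0)$ to $\gamma(\infty)$. Then $\gamma\sigma_2$ is the reversed edge. The triangle {\it in front of\/} $\gamma$ is $\gamma(0,1,\infty)$, and it is also in front of $\gamma\sigma_3^{\pm1}$. Let $H(\gamma)$ be the open half-plane bounded by the edge $\gamma$ and containing this triangle. Then $H(\gamma')\subset H(\gamma)$ if and only if $\gamma'=\gamma w$ with $w$ positive.

In this picture $l$, $r$, and the shears along the base edge are all given by nonnegative matrices, so they preserve a common cone in $\R^2$. We will find cones in $\R^3$ which play the same role.

\section{Geometric Preliminaries}

\subsection{The Symmetric Space}

See [{\bf S1}] for the standard facts in this section. We view $X$ as the space of centered ellipsoids of fixed volume, with the round ball $o$ as origin. An invertible matrix acts through its scalar multiple in $SL_3(\R)$. We scale the metric so that $\diag(e^{v_1},e^{v_2},e^{v_3})$ moves $o$ a distance $\|v\|$ when $\sum v_i=0$.

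Let $\Delta$ be the elliptic polarity fixing $o$. Then ${\rm Isom}(X)=SL_3(\R)\rtimes\langle\Delta\rangle$ and $\Delta A\Delta=A^*:=(A^t)^{-1}$. Elements of $SL_3(\R)$ are {\it projective transformations\/}, and the other isometries are {\it dualities\/}.

A {\it flag\/} is a pair $(p,\ell)$ of nonzero vectors, each up to scale, with $p\cdot\ell=0$. The actions are $A(p,\ell)=(Ap,A^*\ell)$ and $\Delta(p,\ell)=(\ell,p)$. Two flags are {\it transverse\/} if $p\cdot\ell'\ne0$ and $p'\cdot\ell\ne0$. Put
$$f_+=(e_1,e_3),\qquad f_-=(e_3,e_1),\qquad D_s=\diag(e^s,1,e^{-s}).$$
The orbit of $o$ under the diagonal matrices is the flat $F_0$. It contains the geodesic $\Lambda=\{D_so\}$, which runs from $f_-$ to $f_+$. Every transverse pair is an image of $(f_+,f_-)$ and so determines a flat. The elliptic polarities with fixed point in $F_0$ are the maps $\Delta D$ with $D$ positive diagonal. Hence an elliptic polarity whose fixed point lies in the flat of a transverse pair swaps that pair.

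Three pairwise transverse flags determine a prism. Their {\it triple invariant\/} is
$$\chi=\frac{(p_1\cdot\ell_2)(p_2\cdot\ell_3)(p_3\cdot\ell_1)}{(p_2\cdot\ell_1)(p_3\cdot\ell_2)(p_1\cdot\ell_3)}.$$
Projective transformations preserve $\chi$. Dualities and odd permutations invert it.

\subsection{Anosov Representations}

Let $\delta(P)=\|\wedge^2P\|/\|P\|^2$, the ratio of the second singular value of $P$ to the first. By [{\bf KLP}] and [{\bf BPS}], a representation $\rho$ of a finitely generated group into $SL_3(\R)$ is Anosov if and only if there are $K,c>0$ with
$$\delta(\rho(\gamma))\le Ke^{-c|\gamma|}$$
for all $\gamma$, where $|\gamma|$ is the word length. For representations into ${\rm Isom}(X)$ we impose this on the preimage of $SL_3(\R)$. An isometry is {\it loxodromic\/} if its square has three eigenvalues of distinct absolute value. Anosov representations take elements of infinite order to loxodromic isometries.

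\section{The Normal Form}

\subsection{The Matrices}

Our parameter $z=(a,b)$ lies in one of the two regions
$$Z_{-1}=\{ab<1\},\qquad Z_{1}=\{ab>1,\ a>0,\ b>0\}.$$
For $z\in Z_\epsilon$ define $\kappa>0$ and $\tau\in\R$ by $ab-1=\epsilon\kappa^2=\tau^3$. Put
$$M_z=\begin{pmatrix}0&0&\kappa\\0&-1&a\\\epsilon\kappa&-b&1\end{pmatrix},\qquad
N_z=\begin{pmatrix}\kappa&-\epsilon b&\epsilon\\a&-\kappa&0\\1&0&0\end{pmatrix}.$$
Then $M_z^2=\epsilon\kappa N_z$, $M_zN_z=\kappa I$, and $\det M_z=\tau^3$. So $M_z$ acts with order $3$. It cyclically permutes the flags
$$f_+\to f_-\to f_z:=\big((\kappa,a,1),(\kappa,-\epsilon b,\epsilon)\big),$$
whose triple invariant is $\tau^{-3}$. For $s\in\R$ define $\rho_{z,s}\in\mathcal R$ by
$$\rho_{z,s}(\sigma_2)=\Delta D_s,\qquad\rho_{z,s}(\sigma_3)=M_z.$$
Conjugating by $D_{s/2}$ turns these generators into $\Delta$ and
\begin{equation}\label{A}
A=\frac1\tau\begin{pmatrix}0&0&m\\0&-1&\alpha\\n&-\beta&1\end{pmatrix},\qquad
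\begin{array}{ll}m=\kappa e^s,&n=\epsilon\kappa e^{-s},\\ \alpha=ae^{s/2},&\beta=be^{-s/2}.\end{array}
\end{equation}
Now $g^2=A^*A$ is upper triangular with diagonal $(n/m,1,m/n)$. Hence
\begin{equation}\label{T}
T(\rho_{z,s})=1+2\epsilon\cosh 2s.
\end{equation}

\noindent{\bf Two Symmetries:} Let $E(x_1,x_2,x_3)=(\epsilon x_3,-\epsilon x_2,x_1)$ and $\Theta=E\Delta$. The duality $\Theta$ fixes $o$, $f_+$ and $f_-$. It commutes with $\Delta$, $E$ and $D_s$, and $\Theta^2=\diag(\epsilon,1,\epsilon)$. Computing $EN_z^tE^{-1}$ gives
$$\Theta M_z\Theta^{-1}=M_{\theta z},\qquad\theta(a,b)=(b/\kappa,\ \epsilon a/\kappa).$$
Here, as usual, matrices are taken up to scale. The map $\theta$ inverts $\kappa$. Thus $\Theta$ conjugates $\rho_{z,s}$ to $\rho_{\theta z,s}$.

The second symmetry is the duality $\diag(\epsilon,-1,1)\Delta$. It preserves $\Lambda$, and it conjugates $\Delta D_{-s}$ to $\Delta D_s$ and $M_{(a,b)}^{-1}$ to $M_{(b,a)}$. We call it the {\it mirror symmetry\/}.

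\subsection{Every Candidate is a Prism Group}

\begin{lemma}\label{normal}
For $\rho\in\mathcal R$ the eigenvalues of $g^2$ have the form $\lambda,1,\lambda^{-1}$. If $|T-1|<2$ then $\rho\notin\DFR$. If $|T-1|\ge2$ then, for either choice of $\lambda$, a projective transformation conjugates $\rho$ to some $\rho_{z,s}$ with $\epsilon e^{-2s}=\lambda$.
\end{lemma}

\startproof
Normalize so that $\rho(\sigma_2)=\Delta$ and put $A=\rho(\sigma_3)$. Then
$$g^2-I=A^*(A-A^t).$$
The antisymmetric matrix $A-A^t$ is nonzero, because a symmetric matrix cannot have order $3$. So it has rank $2$, and $1$ is an eigenvalue of $g^2$. If $|T-1|<2$ then $g^2$ has three distinct eigenvalues on the unit circle. Its powers are bounded, so $\rho$ is not both discrete and faithful.

Otherwise $\lambda$ is real. Choose $p\ne0$ with $g^2p=\lambda p$, that is, $Ap=\lambda A^tp$. We claim $p\cdot Ap=0$. If $\lambda\ne1$ this follows by taking the dot product with $p$. If $\lambda=1$ then $g^2-I$ is nilpotent of rank $2$, so $p=(g^2-I)x$ for some $x$. Then
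$$p\cdot A^tp=p\cdot(A-A^t)x=-x\cdot(A-A^t)p=0.$$

Conjugate by a rotation so that $p$ is parallel to $e_1$ and $Ap$ is parallel to $e_3$. Then $A^te_1$ is also parallel to $e_3$. As $A$ is invertible and has trace $0$, it is a multiple of a matrix of the shape shown in Equation \ref{A}, and $\lambda=n/m$. The condition $\tr A^{-1}=0$ says that $mn=\alpha\beta-1$. Conjugation by $\diag(1,-1,-1)$ changes the signs of $m,n$, and conjugation by $\diag(-1,1,-1)$ changes the signs of $\alpha,\beta$. So we can arrange that $m>0$, and that $\alpha,\beta>0$ when $\lambda>0$. Now solve Equation \ref{A} for $z$ and $s$.
\endproof

\begin{lemma}\label{unique}
Suppose $s,s'$ are both $\ge0$ or both $\le0$. Then $\rho_{z,s}$ and $\rho_{z',s'}$ are conjugate if and only if $s=s'$ and $z'$ lies in the $\theta$-orbit of $z$.
\end{lemma}

\startproof
We have already seen the ``if'' direction. For the converse, Equation \ref{T} shows that $\epsilon$ and $s$ agree. Put both representations in the form of Equation \ref{A}. The conjugating isometry fixes $o$. We claim that it fixes $f_+$.

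If $s>0$ then $f_+$ is the repelling flag of $g^2$, and if $s<0$ it is the attracting flag. If $s=0$ it is the only flag fixed by $g$. Indeed, such a flag is $(p,M_zp)$ with $p\cdot M_zp=0$ and $M_zp=\pm M_z^tp$. The kernel of $M_z-\epsilon M_z^t$ is spanned by $e_1$. The other sign only occurs when $\epsilon=-1$. It gives $p=(a+b,-2\kappa,0)$, for which $p\cdot M_zp\ne0$.

The isometries fixing $o$ and $f_+$ form a group of order $8$, generated by $\Theta$ and the diagonal sign changes. Only the powers of $\Theta$ respect the sign conventions at the end of the previous proof.
\endproof

\subsection{The Topology}\label{topology}

On $Z_{-1}$ define coordinates $(c_1,c_2)$ by
$$\sinh c_1=\frac{a+b}{2\kappa},\qquad\sinh c_2=\frac{b-a}2.$$
Then $\kappa=\cosh c_2/\cosh c_1$, so these identify $Z_{-1}$ with $\R^2$. They are the coordinates in Equation \ref{adm}, and in them $\theta(c_1,c_2)=(c_2,-c_1)$. On $Z_1$ the coordinates $(\log\kappa,\log(a/b))\in\R^2$ turn $\theta$ into $-I$. So both quotients $Z_\epsilon/\theta$ are homeomorphic to $\R^2$.

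When $\rho(\sigma_2)=\Delta$, let $y_1$ and $y_2$ be the sums of the squares of the entries of $A$ and of $A^{-1}$. Conjugation by a rotation preserves both numbers, and conjugation by $\Delta$ swaps them. With $q=e^{2s}$ we read off
\begin{equation}\label{W}
\begin{aligned}
W_1:=\tau^2y_1&=\kappa^2(q+q^{-1})+2+a^2q^{1/2}+b^2q^{-1/2},\\
W_2:=|\tau|y_2&=2\kappa^2+q+q^{-1}+a^2q^{-1/2}+b^2q^{1/2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{homeo}
The map $(z,s)\mapsto\rho_{z,s}$ induces a homeomorphism from $(Z_\epsilon/\theta)\times[0,\infty)$ onto $\{\epsilon(T-1)\ge2\}$. The same is true with $(-\infty,0]$ in place of $[0,\infty)$.
\end{lemma}

\startproof
The map is a continuous bijection by Lemmas \ref{normal} and \ref{unique}. The space $\mathcal R$ is the quotient of a closed set of matrices by a compact group, so it suffices to check properness. Since $y_1\ge2\kappa^{2/3}+2\kappa^{-4/3}$, a bound on the continuous function $y_1+y_2$ bounds $|\log\kappa|$. By Equation \ref{W} it then bounds $s$, $a$ and $b$.
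\endproof

\section{Nested Triangles}

\subsection{The Cones}

Multiplying out, we find $M_z\Delta=R_z\Theta$ and $M_z^{-1}\Delta=L_z\Theta$, where
$$R_z=\begin{pmatrix}\kappa&0&0\\a&1&0\\1&b&\kappa\end{pmatrix},\qquad
L_z=\begin{pmatrix}1&b&\kappa\\0&\epsilon\kappa&a\\0&0&1\end{pmatrix}.$$
Conjugation by $\Theta$ takes $R_z$ and $L_z$ to $R_{\theta z}$ and $L_{\theta z}$.

For $z\in Z_1$ let $C_z$ be the closed positive octant. For $z\in Z_{-1}$ let
$$C_z=\{x_3\ge0,\ -e^{-c_1}x_1\le x_2\le e^{c_1}x_1\}.$$
Projectively this is a triangle. It is modelled on the convex hull of the top edge and the bottom point of a marked box from [{\bf S0}]. We call $C_z\cap\{x_3=0\}$ the {\it base\/}.

\begin{lemma}\label{cones}
Both $L_z$ and $R_z$ map $C_{\theta z}$ into $C_z$. Moreover, $R_z$ takes each nonzero vector of $C_{\theta z}$ to a vector with $x_3>0$, and $L_z$ takes each vector of $C_{\theta z}$ with $x_3>0$ into the interior of $C_z$.
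\end{lemma}

\startproof
For $z\in Z_1$ this is clear from the signs of the entries. Let $z\in Z_{-1}$. The base of $C_z$ is the half of the set $\{Q_z\ge0\}\subset\R^2$ containing $e_1$, where
$$Q_z=x_1^2+\frac{a+b}\kappa x_1x_2-x_2^2,\qquad Q_{\theta z}=x_1^2+(b-a)x_1x_2-x_2^2.$$
Using $\kappa^2=1-ab$ we get
$$Q_z(\kappa x_1,\ ax_1+x_2)=Q_z(x_1+bx_2,\ -\kappa x_2)=Q_{\theta z}(x_1,x_2).$$
Since $Q_{\theta z}(-b,1)=-\kappa^2<0$, the function $x_1+bx_2$ is positive on the nonzero vectors in the base of $C_{\theta z}$. Hence $L_z$ maps base to base, and $R_z$ maps such a vector to the sum of a base vector and a positive multiple of $e_3$.

The cone is spanned by its base and $e_3$. We have $R_ze_3=\kappa e_3$ and $L_ze_3=(\kappa,a,1)$. The latter is an interior vector because $Q_z(\kappa,a)=1$.
\endproof

Let $\U_z$ be the open set of flags $(p,\ell)$ such that, for some choice of signs, $p$ is interior to $C_z$ and $E\ell$ is interior to $C_{\theta z}$. Since $\Theta^2C_z=\pm C_{\theta^2z}$, we have $\Theta\U_z=\U_{\theta z}$.

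We say that $D=\diag(e^{v_1},e^{v_2},e^{v_3})$ is {\it admissible for\/} $z,z'$ if either $z,z'\in Z_{-1}$ and Equation \ref{adm} holds, or $z=z'\in Z_1$ and $v_1\ge v_2\ge v_3$. In this case $\Theta D\Theta^{-1}=\diag(e^{-v_3},e^{-v_2},e^{-v_1})$ is admissible for $\theta z,\theta z'$.

\begin{lemma}\label{nest}
Let $z,z'\in Z_\epsilon$ and let $D$ be positive diagonal.
\begin{enumerate}
\item We have $f_z\in\U_z$ and $M_z^{\pm1}\Delta\,\U_z\subset\U_z$.
\item If $D$ is admissible for $z,z'$ then $DC_{z'}\subset C_z$ and $D\,\U_{z'}\subset\U_z$.
\item Every flag in $\U_z$ is transverse to $f_\pm$, and $\Delta D\,\U_{z'}$ is disjoint from $\U_z$.
\end{enumerate}
\end{lemma}

\startproof
The point of $f_z$ is $L_ze_3$, and $\Theta f_z=f_{\theta z}$. So $f_z\in\U_z$. Applying Lemma \ref{cones} to $z$ and to $\theta z$ shows that $L_z$ and $R_z$ map $\U_{\theta z}=\Theta\U_z$ into $\U_z$. This is Statement 1.

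The matrix $D$ multiplies $x_2/x_1$ by $e^{v_2-v_1}$. For $\epsilon=-1$, the first inequality in Equation \ref{adm} therefore says exactly that $DC_{z'}\subset C_z$. The second one says the same about $\Theta D\Theta^{-1}$, $\theta z'$ and $\theta z$. For $\epsilon=1$ there is nothing to check. This is Statement 2.

For $(p,\ell)\in\U_z$ the entries $p_1,p_3,\ell_1,\ell_3$ are nonzero, which gives transversality. If $\epsilon=-1$ then $p_1p_3>0>\ell_1\ell_3$, and if $\epsilon=1$ then $p_1p_2>0>\ell_1\ell_2$. The map $\Delta D$ reverses these inequalities.
\endproof

\subsection{Building the Pattern}\label{build}

Fix admissible data. For $\gamma\in G$, let $z(\gamma)$ be the parameter of the triangle in front of $\gamma$, and let $D(\gamma)=D(\gamma\sigma_2)$ be the diagonal matrix given by the vector of the edge $\gamma$. Define $h:G\to{\rm Isom}(X)$ by $h(1)=I$ and
\begin{equation}\label{h}
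h(\gamma\sigma_3)=h(\gamma)M_{z(\gamma)},\qquad h(\gamma\sigma_2)=h(\gamma)\Delta D(\gamma).
\end{equation}
This is consistent because $G$ is a free product, $M_z$ has order $3$, and $\Delta D$ has order $2$.

The {\it pattern\/} assigns the flat $h(\gamma)F_0$ to the edge $\gamma$, and the flag $\xi(\gamma(\infty))=h(\gamma)f_+$ to the vertex $\gamma(\infty)$. Equation \ref{h} shows that both are well defined, and that the flags at $\gamma(0)$ and $\gamma(1)$ are $h(\gamma)f_-$ and $h(\gamma)f_{z(\gamma)}$. When each $D(\gamma)$ has the form $D_s$, we also get a pattern of geodesics $h(\gamma)\Lambda$.

Translating the data by an element of $G$ only moves the pattern by an isometry, so any edge may be taken as the base edge. If the data are $\Gamma$-invariant then $h(\eta\gamma)=h(\eta)h(\gamma)$ for $\eta\in\Gamma$. So $h|_\Gamma$ is a representation. The constant data $z,D_s$ give $h=\rho_{z,s}$.

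Put $\U(\gamma)=h(\gamma)\U_{z(\gamma)}$. Since
\begin{equation}\label{step}
h(\gamma r)=h(\gamma)M_{z(\gamma)}\Delta D(\gamma r),\qquad h(\gamma l)=h(\gamma)M_{z(\gamma)}^{-1}\Delta D(\gamma l),
\end{equation}
Lemma \ref{nest} shows that $\U(\gamma w)\subset\U(\gamma)$ for positive $w$, and that $\U(\gamma\sigma_2)$ misses $\U(\gamma)$. Thus the sets $\U(\gamma)$ are nested or disjoint whenever the half-planes $H(\gamma)$ are. Also $\xi(x)\in\U(1)$ for each positive rational $x$.

\subsection{Embedding and Discreteness}

\noindent{\bf Transversality:} Any two vertices can be moved to $\infty$ and a positive rational. Their flags are then transverse by Lemma \ref{nest}.

\medskip\noindent{\bf Disjointness:} Suppose the flats of two distinct edges share a point. We may assume that the first is the base edge and that the endpoints $x,x'$ of the second lie in $[0,\infty]$, with $0<x<\infty$. The elliptic polarity at the common point has the form $\Delta D$. It swaps $f_+$ with $f_-$ and $\xi(x)$ with $\xi(x')$. Since $\xi(x)\ne f_\pm$, we get $x'\ne0,\infty$. So $\xi(x)$ and $\xi(x')$ both lie in $\U(1)$, contradicting Statement 3 of Lemma \ref{nest}.

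\medskip\noindent{\bf Discreteness:} Let $\gamma_j=\sigma_3^j\sigma_2$ for $j=0,1,2$. The $H(\gamma_j)$ are the three half-planes outside the base triangle. Let $\eta\in\Gamma$ be nontrivial. If $\eta$ preserves the base triangle, it permutes these half-planes cyclically. If not, it maps two of them into a single $H(\gamma_i)$. Either way, $H(\eta\gamma_j)$ misses $H(\gamma_j)$ for some $j$. Then $h(\eta)$ moves the nonempty open set $\U(\gamma_j)$ off itself. So $h(\eta)$ lies outside a fixed neighborhood of the identity, and $h|_\Gamma$ is discrete and faithful.

\section{The Anosov Property}

\subsection{Products of Matrices}

Consider a family of products $P=P_1\cdots P_n$ with $P_j(C_j)\subset C_{j-1}$. The $P_j$ come from a finite set of invertible matrices, and the $C_j$ from a finite set of closed convex cones which have interior and contain no line. A block of consecutive factors is {\it strict\/} if it maps all nonzero vectors of its initial cone into the interior of its final cone. Below, $K$ and $c$ denote positive constants depending only on the family.

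\begin{lemma}\label{birk}
There is $\vartheta<1$ such that $\delta(P)\le K\vartheta^k$ whenever $P$ contains $k$ disjoint strict blocks of length $2$.
\end{lemma}

\startproof
This is standard; compare [{\bf BG}]. By Birkhoff's theorem [{\bf Bi}], no factor expands the Hilbert metrics of the cones, and a strict block has bounded image and contracts by a definite factor. So for $k\ge1$ the set $P(C_n)$ has Hilbert diameter at most $K\vartheta^k$ in $C_0$. Write $P$ using a basis of vectors from $C_n$ and a basis of functionals from the dual cone of $C_0$. The entries are positive, and all ratios $P_{ij}P_{i'j'}/P_{ij'}P_{i'j}$ are $1+O(\vartheta^k)$. So the $2\times2$ minors are $O(\vartheta^k\|P\|^2)$.
\endproof

\begin{lemma}[Gap]\label{gap}
Suppose each factor either has type $l$ and is upper triangular, or has type $r$ and is lower triangular. Suppose also that
\begin{enumerate}
\item every block of type $lr$ is strict, and
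\item every block $Q$ of type $l^m$ or $r^m$ has $\|Q\|\le K|Q_{11}|$ and $\delta(Q)\le Ke^{-cm}$.
\end{enumerate}
Then $\delta(P)$ decays exponentially in $n$, uniformly over the family.
\end{lemma}

\startproof
Write $P=Q_0B_1Q_1\cdots B_kQ_k$, where the $B_i$ are all the blocks of type $lr$. Each $Q_i$ is a product $Q'Q''$ with $Q'$ of type $r^{m'}$ and $Q''$ of type $l^{m''}$. Its $(1,1)$ entry is $Q'_{11}Q''_{11}$, so $\|Q_i\|\ge K^{-2}\|Q'\|\|Q''\|$. Hence $\delta(Q_i)\le K^6e^{-c(m'+m'')}$.

In each cone $C$ fix an interior vector $u_C$ and a functional $\varphi_C$ positive on $C-\{0\}$. If $Q(C')\subset C$ then $\varphi_C(Qu_{C'})$ is comparable to $\|Q\|$. If $B$ maps $C'$ strictly into $C$, there is $c_0>0$ such that $Bx-c_0\varphi_{C'}(x)u_C\in C$ for all $x\in C'$. It follows that $\|P\|\ge K_0^{-k-1}\prod\|Q_i\|$ for some constant $K_0$. As $\|\wedge^2\cdot\|$ is submultiplicative, we get
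$$\delta(P)\le K_1^{k+1}e^{-cn}$$
for some $K_1>1$. If $k\log K_1\le cn/2$, this bound suffices. If not, Lemma \ref{birk} does.
\endproof

\subsection{The Main Argument}\label{anosov}

Let the data be invariant under a subgroup $\Gamma$ of finite index, and assume that parabolic elements go to loxodromic isometries. (This condition is clearly necessary in Statement 2 of Theorem \ref{general}.)

Take $\gamma\in G$ and a positive word $w$ of length $n$. Let $z_j$ and $D^{(j)}$ be the data at the edge reached from $\gamma$ after $j$ letters of $w$. In the product given by Equation \ref{step}, move all the factors $\Theta$ to the right. We get
$$h(\gamma)^{-1}h(\gamma w)=P_1\cdots P_n\Theta^n.$$
Here $P_j$ is $L_{\theta^{j-1}z_{j-1}}$ or $R_{\theta^{j-1}z_{j-1}}$, according to the $j$th letter, times $\Theta^jD^{(j)}\Theta^{-j}$. We take as our family these products and their conjugates by powers of $\Theta$. The cones are $C_j=C_{\theta^jz_j}$. Lemmas \ref{cones} and \ref{nest} give the cone inclusions and the first hypothesis of the Gap Lemma.

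For the second hypothesis, note that a run of equal letters circles one Farey vertex, so its factors repeat periodically. Let $Q$ be the product over a period, chosen divisible by $4$. Then $Q$ is triangular, and it is conjugate to the image of a parabolic element of $\Gamma$. We claim that
$$|Q_{11}|\ge|Q_{22}|\ge|Q_{33}|.$$
If the $z_j$ are all equal, the factors $\kappa$ and $1/\kappa$ cancel in pairs. So the absolute values on the diagonal of $Q$ are proportional to those of $\prod\Theta^jD^{(j)}\Theta^{-j}$, and the claim follows.

Otherwise $\epsilon=-1$. The upper left $2\times2$ block of $Q$ preserves the base of a cone $C_z$. For type $l$ it has the eigenvector $e_1$, which is interior to the base. For type $r$ it has the eigenfunctional $x_1$, which is positive on the base. In both cases $Q_{11}$ is its spectral radius, so $|Q_{11}|\ge|Q_{22}|$. The same argument applied to $\Theta Q\Theta^{-1}$ gives $|Q_{22}|\ge|Q_{33}|$.

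Since $Q$ is loxodromic, both inequalities are strict. As there are only finitely many such $Q$, the second hypothesis follows.

Now write $\eta\in\Gamma$ as $\sigma_2^iw\sigma_2^j$. If $h(\eta)\in SL_3(\R)$ then, up to bounded factors, $h(\eta)$ is $P$ or $P^*$ for a product $P$ of length $|w|$ in our family. The matrix $P^*$ has the same singular values as $\Theta P\Theta^{-1}$, which is also in our family. By the Gap Lemma, $h|_\Gamma$ is Anosov. This completes the proof of Statements 1 and 2 of Theorem \ref{general}.

The argument also shows what the criterion says about shears of a single Farey pattern. Such a shear is Anosov exactly when every vertex lies on an edge which has been sheared by a nonzero amount.

\subsection{Openness}

Let $\Gamma$ be as in Statement 3 of Theorem \ref{general}. Start with constant data $z\in Z_{-1}$ and $D_s$, where $a\ne0$ and $s>0$. Then Equation \ref{adm} holds strictly. Let $\rho'$ be close to $h|_\Gamma$. The fixed flags of loxodromic elements persist, so $\xi$ deforms to a $\rho'$-equivariant map $\xi'$.

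Choose an edge $\gamma$ on one triangle from each of the finitely many $\Gamma$-orbits of triangles. The points $e_1,e_2,e_3,(\kappa,a,1)$ are in general position, so a triple of flags near $(f_+,f_-,f_z)$ is determined up to a small projective transformation by its triple invariant. Hence there are $z'(\gamma)$ near $z$ and $h'(\gamma)$ near $h(\gamma)$ such that $h'(\gamma)$ carries $(f_+,f_-,f_{z'(\gamma)})$ to the $\xi'$-flags of this triangle.

Extend $h'$ by the first rule in Equation \ref{h} and by equivariance. This is possible because $\Gamma$ acts freely on triangles. For each edge, $h'(\gamma)^{-1}h'(\gamma\sigma_2)$ is a duality near $\Delta D_s$ which swaps $f_+$ and $f_-$. So it equals $\Delta D'(\gamma)$ with $D'(\gamma)$ diagonal and near $D_s$. The new data are admissible, and they give a conjugate of $\rho'$. Its parabolic elements still have loxodromic images. This proves Statement 3.

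\section{Patterns of Geodesics and Shearing}

\subsection{The Classification}

By Lemma \ref{normal}, $\DFR$ lies in $\{|T-1|\ge2\}$, and every point of the latter set is some $\rho_{z,s}$ with $s\ge0$. The constant data $z,D_s$ are admissible. By Theorem \ref{general}, $\rho_{z,s}$ is discrete and faithful, and it is Anosov if and only if $s>0$. Together with Equation \ref{T} and Lemma \ref{homeo}, this proves Theorem \ref{class}.

\subsection{The Second Prism}

Fix $s>0$ and $q=e^{2s}$. By Lemma \ref{normal}, a projective transformation conjugates $\rho_{z,s}$ to some $\rho_{z',-s}$. By Lemma \ref{unique}, $z'$ is determined up to $\theta^2$. We use primes for quantities attached to $z'$. The numbers $y_1,y_2$ are the same in both descriptions, so Equation \ref{W} holds for $z'$ with $q^{-1}$ in place of $q$.

\begin{lemma}\label{limit}
The function $\tau'$ is real analytic on $Z_\epsilon$. If $|b|\to\infty$ while $\tau$ tends to a nonzero limit, then $\tau'/\tau\to q^2$ and $|b'|\to\infty$.
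\end{lemma}

\startproof
In Equation \ref{A} we have $\tau=|Ap|^2/(\lambda|p|^2)$, where $p=e_1$ is the eigenvector of $g^2$ with eigenvalue $\lambda=n/m$. Therefore $\tau'=\lambda|Ap'|^2/|p'|^2$, where $p'$ solves $nAp'=mA^tp'$. Explicitly,
$$p'=\left(\frac{(n\beta+m\alpha)(n\alpha+m\beta)-(m-n)^2}{m^2-n^2},\ -(n\alpha+m\beta),\ m-n\right).$$
This gives analyticity. In our limit $\alpha\to0$ and $|\beta|\to\infty$. The first entry of $p'$ and the last entry of $\tau Ap'$ are asymptotic to
$$\frac{mn\beta^2}{m^2-n^2},\qquad\frac{m^3\beta^2}{m^2-n^2},$$
and the other entries are $O(\beta)$. So $\tau'$ is asymptotic to $m^3/(n\tau^2)=q^2\tau$.

Now $y_1\to\infty$ and $y_2/y_1\sim q|\tau|\sim q^{-1}|\tau'|$. If $b'$ stayed bounded along a subsequence, we would have $|a'|\to\infty$ there. The equations for $z'$ would then give $y_2/y_1\sim q|\tau'|$, a contradiction.
\endproof

\subsection{The Two Foliations}

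The two foliations in Theorem \ref{shear} consist of the rays
$$\{\rho_{z,s}:s\ge0\},\qquad\{\rho_{z,s}:s\le0\}.$$
These are foliations by proper rays, by Lemma \ref{homeo}. We put $d=\sqrt2|s|$. By Equation \ref{T}, $d$ depends only on the representation.

The pattern of $\rho_{z,s}$ is the orbit of $\Lambda$. Its base triangle $t$ is the orbit of $\Lambda$ under $M_z$, and does not depend on $s$. The adjacent triangle across $\Lambda$ is $\Delta D_s(t)=D_{-s}\Delta(t)$. Since $D_{-s}$ translates $\Lambda$ by $d$, the pattern is the strength-$d$ shear of the pattern of $\rho_{z,0}$. The flats are disjoint for $s\ge0$ by Theorem \ref{general}, and for $s\le0$ by the mirror symmetry.

The flags at distinct vertices are distinct, so an isometry $J$ of the pattern induces an automorphism of the Farey graph. After composing with an element of $\rho(G)$, we can assume that $J$ fixes $f_z$ and preserves $\Lambda$. A diagonal matrix which preserves $\Lambda$ and fixes the point $(\kappa,a,1)$ has entries $\pm1$, up to scale. So there are only finitely many such $J$, and the index is finite.

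Suppose that $\kappa\ne1$ and $|a|\ne|b|$. Then $ab\ne0$ and $\chi\ne\pm1$. If $J$ fixes $f_\pm$ then it is projective, hence diagonal, hence trivial. If $J$ swaps $f_\pm$ then it is a duality, and it must be $\diag(1,-\epsilon a/b,\epsilon)\Delta$. But this map does not preserve $\Lambda$. So the index is $1$.

Finally, an isometry between the two sheared patterns, or between the two Farey patterns, forces $\tau'=\tau^{\pm1}$. By Lemma \ref{limit} this happens only on a proper analytic subset of $Z_\epsilon$, for each $s>0$. This proves Theorem \ref{shear}.

\section{The Shearing Dynamics}

The map $\phi_d$ is the map of $Z_\epsilon/\theta$ induced by $z\mapsto z'$, with $d=\sqrt2s$. Exchanging the foliations replaces it by its inverse.

\subsection{Infinite Order}

Given $j\ge1$, start with $\kappa=1$ and let $b\to\infty$. By Lemma \ref{limit} and induction, the value of $\kappa$ after $j$ steps tends to $q^{3j}$. Since $|\log\kappa|$ is well defined on $Z_\epsilon/\theta$, the map $\phi_d^j$ is not the identity.

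\subsection{A Formula for the Map}

\begin{lemma}\label{formula}
With $k=(q-q^{-1})^2$ we have
$$\frac{\tau'}\tau=\frac{W_2^2+kW_1}{W_1^2+k\kappa^2W_2}.$$
Moreover, $W_1'=(\tau'/\tau)^2W_1$, $W_2'=(\tau'/\tau)W_2$, and
$$b'^2q^{1/2}=\frac{W_1'-W_2'/q}{1-q^{-2}}-\kappa'^2q-1,\qquad a'^2q^{1/2}=\frac{W_2'-W_1'/q}{1-q^{-2}}-\kappa'^2-q.$$
\end{lemma}

\startproof
Put $\mu=\epsilon(q+q^{-1})$. By Equation \ref{W},
\begin{align*}
P&:=\tau^2y_1-\mu\tau^3-2=a^2q^{1/2}+b^2q^{-1/2},\\
Q&:=\tau y_2-\mu-2\tau^3=\epsilon(a^2q^{-1/2}+b^2q^{1/2}).
\end{align*}
The right sides satisfy $P^2+Q^2-\mu PQ+ka^2b^2=0$. Substitute the left sides, $ab=1+\tau^3$, and $k=\mu^2-4$. The terms of degree $0,1,5,6$ in $\tau$ cancel, leaving
$$(y_1^2+ky_2)\tau^2-\big(\mu y_1y_2+(\mu-2)k\big)\tau+(y_2^2+ky_1)=0.$$
The number $\tau'$ satisfies the same equation. By Lemma \ref{limit} it differs from $\tau$ on a dense set. So $\tau\tau'=(y_2^2+ky_1)/(y_1^2+ky_2)$, which is the first formula. The rest comes from solving Equation \ref{W}, written for $z'$, for $a'^2$ and $b'^2$.
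\endproof

\subsection{The Large Shear Limit}

Use coordinates $(u,v)$ defined by $\kappa^2=q^u$ and $b^2=q^v$. Then $a^2=(1+\epsilon q^u)^2q^{-v}$. The half-plane $u<0$ is a chart of $Z_\epsilon/\theta$. Let
$$\Omega=\big(\{u<-20\}\cup\{v>\max(u,0)+20\}\big)-\{v=-\tfrac72\}-\{v=\tfrac12\}.$$
Let $\omega(v)$ be the point of $[-2,2]$ nearest to $v+\frac32$.

\begin{lemma}\label{trop}
As $q\to\infty$, the map $(u,v)\mapsto(u',v')$ converges in $C^1$, on compact subsets of $\Omega$, to
$$\Phi(u,v)=(u+3\omega(v),\ v+3).$$
On $u>0$ the map $\theta$ converges in the same sense to $(u,v)\mapsto(-u,u-v)$.
\end{lemma}

\startproof
All our expressions are ratios of finite sums of terms $Cq^{\psi(u,v)}$ with $\psi$ affine. We call the largest $\psi$ the {\it exponent\/} of a sum. Where a single term attains it, $\log_q$ of the sum converges locally in $C^1$ to the exponent. The claim about $\theta$ follows at once.

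On $\Omega$, the exponents of $W_1$ and $W_2$ are $|v-\frac12|$ and $\max(1,|v+\frac12|)$. In the formula for $\tau'/\tau$, the denominator has exponent $|2v-1|$. The numerator has exponent
$$-2v-1,\qquad\tfrac52-v,\qquad2v+1$$
on the ranges $v<-\frac72$, $-\frac72<v<\frac12$, and $v>\frac12$ respectively. In each case a single term dominates. So $\tau'/\tau$ has exponent $\omega(v)$, and $u'\to u+3\omega(v)$.

Consequently $W_1'$ and $W_2'$ have exponents $|v+\frac72|$ and $\max(1,|v+\frac52|)$. If $v>-\frac72$ then $W_1'$ strictly dominates in the formula for $b'^2$, and $v'\to v+3$. If $v<-\frac72$ then $W_2'$ strictly dominates in the formula for $a'^2$, so $a'^2$ has exponent $-v-3$. In this case $u'<0$, so $a'^2b'^2\to1$, and again $v'\to v+3$.
\endproof

\subsection{The Horseshoe}

The map $\Phi$ preserves $I=-u-2v$ where $v<-\frac72$, and it preserves $I'=2v-u$ where $v>\frac12$. The limit of $\theta$ turns $I'$ into $I$.

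Start at a point with $v=t-\frac72$, where $t\in(0,1)\cup(1,3)$, and with $I=300-j$, where $|j|<10$. We reach $v>\frac12$ after one step if $t>1$, and after two steps if $t<1$. Computing these steps gives $I'=I-V(t)$, where
$$V(t)=2t-1\quad(0<t<1),\qquad V(t)=2-t\quad(1<t<3).$$
Continue until $100<u<110$ and change representative by $\theta$. This replaces $v$ by $u-v=v-I'$. Then continue until $v$ returns to $(-\frac72,-\frac12)$. As long as the new value of $t$ is not $0$ or $1$ mod $3$, the whole excursion stays in $\Omega$. Extending $V$ with period $3$, we see that the return map is
$$j'=j+V(t),\qquad t'=t+j'\pmod3.$$
This is a piecewise linear standard map, of the kind studied in [{\bf Bu}]. Its orbits are the solutions of
\begin{equation}\label{rec}
t_{n+1}+t_{n-1}=2t_n+V(t_n).
\end{equation}

The point $(t,j)=(\frac12,0)$ is a hyperbolic fixed point, with eigenvalues $\nu^{\pm1}$, where $\nu=2+\sqrt3$. For $n\ge0$ put
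$$t_{-n}=\tfrac12+\tfrac32\nu^{-n},\qquad t_n=\tfrac72-\tfrac32\nu^{-n}.$$
Then $t_0=2$, while $t_{-n}\in(\frac12,1)$ and $t_n\in(3,\frac72)$ for $n\ge1$. Since $\nu+\nu^{-1}=4$ and $V(2)=0$, this sequence solves Equation \ref{rec}. It is a homoclinic orbit whose closure avoids the break points.

The variation along the unstable manifold is $\dot t_n=\nu^n$ for $n\le0$. As $V'(2)=-1$, we get $\dot t_1=1-\nu^{-1}$. Tangency to the stable manifold would require $\dot t_1=\nu^{-1}$, which is false. So the homoclinic orbit is transverse.

Near each point of the compact closure of this orbit, our return map is the $C^1$ limit of a fixed power of $\phi_d$, by Lemma \ref{trop}. Hyperbolic fixed points and their transverse homoclinic points persist under $C^1$ small perturbations. So for large $d$ the map $\phi_d$ has a hyperbolic periodic point with a transverse homoclinic point. By the Smale--Birkhoff theorem [{\bf KH}, \S6.5], a power of $\phi_d$ then has an invariant Cantor set on which it is conjugate to a full shift. This proves Theorem \ref{dyn}.

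\section{The Other Involutions}

\subsection{Projective Involutions}

The condition in Theorem \ref{other} is necessary, since both words have infinite order. For elliptic polarities it is sufficient by Theorem \ref{class}. It cannot hold if a generator acts trivially. So assume that it holds, that $\rho(\sigma_3)$ has order $3$, and that $\rho(\sigma_2)$ is a nontrivial involution in $SL_3(\R)$. Put
$$F=\rho(\sigma_2\sigma_3),\quad F'=\rho(\sigma_2\sigma_3^{-1}),\quad\alpha=\tr F,\quad\beta=\tr F'.$$
Because $\rho(\sigma_2)+I$ has rank $1$, the trace of every word is a polynomial in $\alpha$ and $\beta$. So $(\alpha,\beta)$ determines the semisimplification of $\rho$. A representation is Anosov if and only if its semisimplification is [{\bf GGKW}, Proposition 1.8]. We may therefore replace $\rho$ by any model with the same $(\alpha,\beta)$.

One model is $\sigma_3(x,y,z)=(y,z,x)$ and $\sigma_2(x,y,z)=(x,\alpha x-y,\beta x-z)$. In it
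$$F(x,y,z)=(y,\ \alpha y-z,\ \beta y-x),\qquad F'(x,y,z)=(z,\ \alpha z-x,\ \beta z-y).$$
The characteristic polynomial of $F$ is $t^3-\alpha t^2+\beta t-1$. The matrix $FF'$ is a product of two involutions, and has trace $\alpha\beta-1$. As it is loxodromic, $\alpha\beta>4$ or $\alpha\beta<0$. It suffices to show that $\delta$ decays exponentially on the positive words in $F$ and $F'$, or equivalently on those in $\rho(l)$ and $\rho(r)$.

There are three cases. The first two are familiar from convex projective geometry [{\bf G}] and from reflection groups [{\bf V}], [{\bf DGKLM}], but direct proofs are short.

\medskip\noindent{\bf Case 1: $\alpha,\beta>0$.} The eigenvalues of $F$ are $\mu_1>\mu_2>\mu_3>0$. Here we use another model. Choose a parameter $w\in Z_1$ and $s\in\R$ with $\kappa e^s=\mu_1/\mu_2$ and $\kappa e^{-s}=\mu_3/\mu_2$. Send $\sigma_3$ to $M_w$ and $\sigma_2$ to the involution $ED_s$. Then $r$ and $l$ go to $R_wD_s$ and $L_wD_s$. Their diagonals $(\kappa e^s,1,\kappa e^{-s})$ and $(e^s,\kappa,e^{-s})$ are strictly decreasing, and the first is proportional to $(\mu_1,\mu_2,\mu_3)$. The Gap Lemma applies, with the positive octant as the cone.

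\medskip\noindent{\bf Case 2: $\alpha,\beta<0$.} Put $A=-\alpha$ and $B=-\beta$, so that $AB>4$. After changing the sign of $x$, the maps are, up to sign,
$$(y,\ Ay+z,\ By-x),\qquad(z,\ Az-x,\ Bz+y).$$
For large $K$ consider the cone
$$x\ge0,\quad y\ge Ax/2,\quad z\ge Bx/2,\quad z\le K\sqrt B\,y,\quad y\le K\sqrt A\,z.$$
Its nonzero vectors have $y,z>0$. Under the first map, $x'>0$, $y'>Ax'$, and $z'\ge(B-2/A)y>Bx'/2$. Also
$$\frac{z'}{y'}\le\frac BA<K\sqrt B,\qquad\frac{y'}{z'}\le\frac{A+K\sqrt B}{B-2/A}<K\sqrt A.$$
The last inequality holds for large $K$ because $\sqrt{AB}<AB-2$. So the first map is strict, and by symmetry so is the second. Lemma \ref{birk} applies.

\medskip\noindent{\bf Case 3: $\alpha\beta<0$.} Inverting $\sigma_3$ if necessary, assume $A=-\alpha>0$ and $\beta>0$. After changing the signs of $x$ and $z$, the maps are, up to sign,
$$(y,\ Ay-z,\ x+\beta y),\qquad(z,\ x+Az,\ y+\beta z).$$
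The first has characteristic polynomial $t^3-At^2+\beta t+1$, whose roots are real and distinct. They have product $-1$ and positive sum, so two of them, $\mu_1>\mu_2$, are positive. From $0<\beta=\mu_1\mu_2-\mu_1^{-1}-\mu_2^{-1}$ we get $\mu_1>1$. Choose $\mu>1$ slightly less than $\mu_1$. Then
$$\eta=A-\mu-\beta\mu^{-1}-\mu^{-2}$$
is small and positive, and $\zeta=\beta(\mu^2-\mu^{-1})-\eta>0$. Define
$$\psi_1=\mu^2y-\mu z-x,\qquad\psi_2=\mu^2z+\mu x-y.$$
The cone $x,z,\psi_1,\psi_2\ge0$ has interior, and its nonzero vectors have $y>0$. Under the first map,
$$\psi_1'=\mu\psi_1+\mu^2\eta y,\qquad\psi_2'=\mu^{-2}\psi_2+(\mu^2-\mu^{-1})x+\zeta y.$$
So the first map is strict. Under the second map,
$$\psi_1'=\mu\psi_2+\mu^2\eta z,\qquad\psi_2'=\psi_1+(\mu-\mu^{-2}+\zeta)z.$$
So the second map preserves the cone, takes vectors with $z>0$ to the interior, and takes all nonzero vectors to vectors with $z'>0$. Hence every word of length $2$ is strict, and Lemma \ref{birk} applies.

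\subsection{Hyperbolic Polarities}

Send $\sigma_2$ to $S\Delta$ with $S=\diag(1,-2,2)$, and send $\sigma_3$ to $A=M_{(1,2)}$. Then $\sigma_2\sigma_3\sigma_2$ goes to $B=SA^*S^{-1}$, and
$$A=\begin{pmatrix}0&0&1\\0&-1&1\\1&-2&1\end{pmatrix},\qquad B=\begin{pmatrix}1&-1/2&1/2\\4&-1&0\\2&0&0\end{pmatrix}.$$
The matrix $AB$ is triangular with eigenvalues $2,1,\frac12$. The matrix $AB^{-1}$ has characteristic polynomial $t^3+\frac12t^2-4t-1$, with one root in each of $(-3,-2)$, $(-1,0)$ and $(1,2)$. So the two words in Theorem \ref{other} are loxodromic. However,
$$ABA^{-1}B^{-1}=\begin{pmatrix}4&2&-5\\-4&-1&7/2\\-10&-7/2&21/2\end{pmatrix}$$
has characteristic polynomial $t^3-\frac{27}2t^2-\frac94t-1$. This is negative for $t\le0$, and it has just one positive root by Descartes' rule. So two eigenvalues are not real, and the representation is not Anosov. This completes the proof of Theorem \ref{other}.

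\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

[{\bf BG}] J. Bochi, N. Gourmelon, {\it Some characterizations of domination\/}, Math. Z. {\bf 263} (2009)

[{\bf Bi}] G. Birkhoff, {\it Extensions of Jentzsch's theorem\/}, Trans. Amer. Math. Soc. {\bf 85} (1957)

[{\bf BLV}] T. Barbot, G.-S. Lee, V. P. Val\'erio, {\it Pappus theorem, Schwartz representations and Anosov representations\/}, Ann. Inst. Fourier {\bf 68} (2018)

[{\bf BPS}] J. Bochi, R. Potrie, A. Sambarino, {\it Anosov representations and dominated splittings\/}, J. Eur. Math. Soc. {\bf 21} (2019)

[{\bf Bu}] S. Bullett, {\it Invariant circles for the piecewise linear standard map\/}, Comm. Math. Phys. {\bf 107} (1986)

[{\bf D}] G. Dreyer, {\it Thurston's cataclysms for Anosov representations\/}, arXiv 1301.6961

[{\bf DGKLM}] J. Danciger, F. Gu\'eritaud, F. Kassel, G.-S. Lee, L. Marquis, {\it Convex cocompactness for Coxeter groups\/}, arXiv 2102.02757

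[{\bf FG}] V. Fock, A. Goncharov, {\it Moduli spaces of local systems and higher Teichm\"uller theory\/}, Publ. Math. IH\'ES {\bf 103} (2006)

[{\bf G}] W. Goldman, {\it Convex real projective structures on compact surfaces\/}, J. Diff. Geom. {\bf 31} (1990)

[{\bf GGKW}] F. Gu\'eritaud, O. Guichard, F. Kassel, A. Wienhard, {\it Anosov representations and proper actions\/}, Geom. Topol. {\bf 21} (2017)

[{\bf KH}] A. Katok, B. Hasselblatt, {\it Introduction to the Modern Theory of Dynamical Systems\/}, Cambridge University Press (1995)

[{\bf KLP}] M. Kapovich, B. Leeb, J. Porti, {\it A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings\/}, Geom. Topol. {\bf 22} (2018)

[{\bf LLS}] G.-S. Lee, J. Lee, F. Stecker, {\it Anosov triangle reflection groups in $SL(3,\R)$\/}, arXiv 2106.11349

[{\bf P}] M. Pfeil, {\it Cataclysms for Anosov representations\/}, arXiv 2112.05386

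[{\bf S0}] R. E. Schwartz, {\it Pappus's theorem and the modular group\/}, Publ. Math. IH\'ES {\bf 78} (1993)

[{\bf S1}] R. E. Schwartz, {\it Le Retour de Pappus\/}, arXiv 2412.02417

[{\bf S2}] R. E. Schwartz, {\it On Pappus and Anosov Representations of the Modular Group\/}, arXiv 2605.15317

[{\bf S3}] R. E. Schwartz, {\it Patterns of Geodesics, Shearing, and Anosov Representations of the Modular Group\/}, arXiv 2412.18457

[{\bf V}] E. B. Vinberg, {\it Discrete linear groups generated by reflections\/}, Math. USSR Izv. {\bf 5} (1971)

\end{document}
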